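\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf On All Positive Solutions of a Nearly Critical\\ Polyharmonic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

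{\footnotesize\noindent{\bf Abstract.}
We study the problem $(-\Delta)^mu=u^{\frac{n+2m}{n-2m}-\e}$, $u>0$, with Navier boundary conditions in a smooth bounded domain $\Om\subset\R^n$, $n>2m$. We describe every sequence of solutions as $\e\to0$, with no assumption on its energy or on the shape of $\Om$. The energy is always bounded. A noncompact sequence splits into finitely many bubbles of comparable heights at distinct interior points, and their parameters form a critical point of an explicit function built from the Green's function. Conversely, each nondegenerate critical point carries exactly one family of solutions. Finally, if $\Om$ is convex, the problem has exactly one solution for small $\e>0$. The results cover the biharmonic equation in every dimension $n\geq5$.\par}

\section{Introduction and Results}

Let $m\geq1$ be an integer and let $\Om$ be a smooth bounded domain in $\R^n$, $n>2m$. We consider the classical solutions of
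$$
(P_\e)\qquad\left\{\begin{array}{ll}
(-\Delta)^mu=u^{q},\quad u>0&\mbox{in }\Om,\\
u=\Delta u=\dots=\Delta^{m-1}u=0&\mbox{on }\partial\Om,
\end{array}\right.
$$
where
$$
q=p-\e,\qquad p=\frac{n+2m}{\ka},\qquad \ka=n-2m,
$$
and $\e\geq0$ is small. The case of main interest is $m=2$.

For $m=1$ the limit $\e\to0$ is well understood. Least energy solutions were described by Han \cite{H} and Rey \cite{R}, and solutions of bounded energy by Bahri, Li and Rey \cite{BLR}. The energy bound is automatic \cite{Li}, and on convex domains there is only one peak \cite{GT}. For local uniqueness see \cite{Gl}. In this theory, moving planes combined with the Kelvin transform keep the peaks of an arbitrary solution away from $\partial\Om$. For $m\geq2$ the Kelvin transform does not preserve the Navier conditions, so the argument applies only to convex domains.

For $m=2$, Chou and Geng \cite{CG} treated least energy solutions on convex domains, and Geng \cite{Ge} analysed blow-up at several points, again on convex domains. Ben Ayed and El Mehdi \cite{BE} removed convexity for $n\geq6$, for solutions that are minimizing for the Sobolev quotient. They showed that these have one interior peak, located at a critical point of the Robin function. El Mehdi \cite{E} did the same for $n=5$. The situation is similar for Lane--Emden systems: least energy solutions are understood on general domains \cite{CK}, solutions of bounded energy on convex domains, and Kim and Moon \cite[Section 1.2]{KM} ask whether convexity can be dropped. Carletti and Premoselli \cite{CP} recently proved a priori bounds for critical polyharmonic Dirichlet problems, assuming bounded energy.

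Our first result requires no convexity, no minimality and no energy bound. We use the following notation. Let $d(x)={\rm dist}(x,\partial\Om)$ and $|u|_s=\|u\|_{L^s(\Om)}$. Let $\Gamma(x)=\gamma|x|^{-\ka}$ be the fundamental solution of $(-\Delta)^m$, let $G$ be the Green's function under Navier conditions, and put
$$
H(x,y)=\Gamma(x-y)-G(x,y),\qquad \varphi(x)=H(x,x).
$$
Let $U(y)=(1+b_0|y|^2)^{-\ka/2}$, with $b_0>0$ chosen so that $(-\Delta)^mU=U^p$. Then $U=\Gamma*U^p$. We set
$$
\delta_{a,\mu}(x)=\mu^{-\ka/2}U\Big(\frac{x-a}{\mu}\Big),\qquad A=\int_{\R^n}U^p,\qquad \cS=\int_{\R^n}U^{p+1},\qquad c_*=\frac{\ka\cS}{2nA^2}.
$$
For $\La\in(0,\infty)^N$ and distinct points $\xi_1,\dots,\xi_N\in\Om$ we define, as in \cite{BLR},
$$
Q_N(\La,\xi)=\frac12\sum_i\La_i^2\varphi(\xi_i)-\sum_{i<j}\La_i\La_jG(\xi_i,\xi_j),\qquad
F_N=Q_N-\sum_i\log\La_i .
$$

\begin{thm}\label{t:1}
Let $\e_k\geq0$, $\e_k\to0$, and let $u_k$ be any solution of $(P_{\e_k})$. Along a subsequence, either $u_k$ converges in $C^{2m}(\ov\Om)$ to a solution of $(P_0)$, or there are $N\geq1$, distinct points $\xi_1,\dots,\xi_N\in\Om$ and local maximum points $x_{i,k}\to\xi_i$ of $u_k$, with $M_{i,k}=u_k(x_{i,k})\to\infty$, for which the following hold.

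\noindent$(a)$ $M_{i,k}^{\e_k}\to1$ and $M_{1,k}/M_{i,k}\to\La_i\in(0,\infty)$. With $\mu_{i,k}=M_{i,k}^{-2/\ka}$,
$$
u_k\leq C\sum_i\delta_{x_{i,k},\mu_{i,k}},\qquad \Big|u_k-\sum_i\delta_{x_{i,k},\mu_{i,k}}\Big|_{p+1}\to0,\qquad\int_\Om u_k^{p+1-\e_k}\to N\cS .
$$
$(b)$ On compact subsets of $\ov\Om\setminus\{\xi_1,\dots,\xi_N\}$, the quotient $M_{1,k}u_k/d$ is bounded and $M_{1,k}u_k\to A\sum_i\La_iG(\cdot,\xi_i)$ uniformly.

\noindent$(c)$ $c_*\e_kM_{1,k}^2\to\tau\in[0,\infty)$, and $(\La,\xi)$ is a critical point of $Q_N-\tau\sum_i\log\La_i$.
\end{thm}

\begin{cor}\label{c:1}
There are $\e_0,d_0,C>0$, depending only on $\Om$ and $m$, such that every solution of $(P_\e)$ with $0\leq\e\leq\e_0$ satisfies
$$
\int_\Om u^{q+1}\leq C,\qquad \e|u|_\infty^2\leq C,\qquad u(x)\leq Cd(x)\ \mbox{ whenever }d(x)\leq d_0 .
$$
\end{cor}

\begin{rem}
{\rm For $N=1$, part $(c)$ says that $\nabla\varphi(\xi_1)=0$ and $\e_k|u_k|_\infty^2\to\varphi(\xi_1)/c_*$. This is the conclusion of \cite[Theorem 1.1]{BE} and of \cite{E}, in our normalization. The hypothesis made there forces the second alternative with $N=1$. The case $\tau=0$ requires $N\geq2$ and a critical point of $Q_N$. We do not decide for which domains it occurs.}
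\end{rem}

We turn to the converse. We say that solutions $u_k$ of $(P_{\e_k})$, $0<\e_k\to0$, \emph{concentrate at} $(\La,\xi)$ if there are $a_{i,k}$ and $\mu_{i,k}$ with
\begin{equation}\label{conc}
a_{i,k}\to\xi_i,\qquad\frac{\mu_{i,k}^\ka}{c_*\e_k}\to\La_i^2,\qquad\Big|u_k-\sum_i\delta_{a_{i,k},\mu_{i,k}}\Big|_{p+1}\to0 .
\end{equation}
The point $(\La,\xi)$ is then determined up to relabelling. If $\tau>0$ in Theorem \ref{t:1}, the sequence concentrates at $(\La/\sqrt\tau,\xi)$, which is a critical point of $F_N$. For $m=2$ and $N=1$, the existence part of the next theorem is in \cite{BE,E}.

\begin{thm}\label{t:2}
Let $t^0=(\La^0,\xi^0)$ be a nondegenerate critical point of $F_N$. For small $\e>0$ there is a solution $u_\e$ of $(P_\e)$ such that $u_\e$ concentrates at $t^0$ as $\e\to0$. If solutions $\tilde u_k$ of $(P_{\e_k})$ concentrate at $t^0$, then $\tilde u_k=u_{\e_k}$ for large $k$.
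\end{thm}

\begin{cor}\label{c:2}
Suppose that, for every $N$, $Q_N$ has no critical point and all critical points of $F_N$ are nondegenerate. Then the total number $\mathcal N$ of critical points of $F_1,F_2,\dots$, counted up to relabelling, is finite. Moreover, there is $R_0$ such that, for small $\e>0$, $(P_\e)$ has exactly $\mathcal N$ solutions with $|u|_\infty>R_0$.
\end{cor}

On convex domains no such assumption is needed. For $m=2$, Sato and Takahashi \cite{ST} proved the following for strictly convex domains that are symmetric about the coordinate hyperplanes.

\begin{thm}\label{t:3}
If $\Om$ is convex, then $(P_\e)$ has exactly one solution for all sufficiently small $\e>0$.
\end{thm}

We claim no novelty for $m=1$. Our proofs use the sign of $\e$ and the scalar structure, and they do not cover supercritical exponents or general Lane--Emden systems.

Local Pohozaev identities are the basic tool of Schoen's blow-up analysis; see \cite{Li}, and \cite{JLX} for integral equations. They were used in \cite{CK} to keep a single peak away from the boundary. The new point here is to apply them at a maximum point of $u/d$. With this choice, every other bubble is too heavy to lie in a certain half-ball, while all the mass outside that half-ball pushes the peak in the same direction. Section 2 contains this argument. Section 3 proves Theorem \ref{t:2} by a reduction in which, as in \cite{PWY}, the reduced equations are Pohozaev identities. Section 4 proves Theorem \ref{t:3}.

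\section{Proof of Theorem \ref{t:1}}

We shall use two Liouville theorems.

\smallskip\noindent
(L1) The positive classical solutions of $(-\Delta)^mV=V^p$ in $\R^n$ are the functions $\delta_{a,\mu}$ \cite{CGS,Lin,WX}.

\noindent
(L2) The same equation has no positive classical solution in a half-space under Navier boundary conditions \cite{CFL}.

\smallskip
Put $\alpha=2m/(q-1)$, so that $2\alpha-\ka=\ka\e/(q-1)\geq0$. The map $u\mapsto\sigma^\alpha u(a+\sigma\,\cdot)$ sends solutions in $\Om$ to solutions in $(\Om-a)/\sigma$. We call this domain, possibly rotated, a \emph{dilate} of $\Om$. The symbols $d,G,H,\varphi$ refer to the domain at hand, and balls are intersected with its closure. We write $f\asymp g$ if $cg\leq f\leq Cg$, and we omit the index $k$ from $q$ and $\alpha$. Let
$$
\cG(x,y)=|x-y|^{-\ka}\big(|x-y|+d(x)\big)^{-2}.
$$

\begin{pro}\label{p:G}
In all dilates of $\Om$, with the same constants, the following hold.

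\noindent$(a)$ $G(x,y)\asymp d(x)d(y)\cG(x,y)$ and $0<H(x,y)<\Gamma(x-y)$.

\noindent$(b)$ $|\nabla_x^jG(x,y)|\leq C_jG(x,y)\min\{|x-y|,d(x)\}^{-j}$. Also $|\nabla^jH|\leq C_jd(z)^{-\ka-j}$ on $B(z,d(z)/2)^2$.

\noindent$(c)$ Let $x_k\in\Om$ with $d(x_k)\to0$. Let $\Om_k$ be the dilate in which $x_k$ becomes $e_n$ and its nearest boundary point becomes $0$. Put $\bar y=(y',-y_n)$ and $G_+(x,y)=\Gamma(x-y)-\Gamma(x-\bar y)$. Then $H_k(x,y)\to\Gamma(x-\bar y)$ in $C^1$ near $(e_n,e_n)$, and
$$
\frac{\nabla_x^jG_k(e_n,y)}{d(y)}\to\frac{\nabla_x^jG_+(e_n,y)}{y_n},\qquad j=0,1,
$$
locally uniformly up to the boundary, away from $y=e_n$. Moreover, there is $R_1$ such that $\partial_{x_n}G_k(e_n,y)\geq0$ for $|y|\geq R_1$.
\end{pro}

\begin{pf}
Grunau and Sweers \cite{GS} proved that the Navier Green's function $G^{(j)}$ of $(-\Delta)^j$, $2j<n$, satisfies
$$
G^{(j)}(x,y)\asymp|x-y|^{2j-n}\min\{1,d(x)d(y)|x-y|^{-2}\}.
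$$
This is scale invariant and gives the first part of $(a)$. The second part follows from the maximum principle. We also get
\begin{equation}\label{Gi}
(-\Delta_x)^iG=G^{(m-i)}\asymp|x-y|^{-2i}G,\qquad 0\leq i<m .
\end{equation}
Part $(b)$ follows from $(a)$ and interior estimates, since $H$ is polyharmonic in each variable and $\int_{B(z,d(z))^2}H\leq Cd(z)^{2n-\ka}$.

For $(c)$, let $x$ be near $e_n$. By \eqref{Gi}, $(b)$ for each $G^{(j)}$, and Schauder estimates, $G_k(x,\cdot)$ and $\nabla_xG_k(x,\cdot)$ are locally bounded in $C^2$ up to the boundary, away from $x$. After odd reflection, any limit of $G_k(x,\cdot)$ differs from $G_+(x,\cdot)$ by a polyharmonic function on $\R^n$ that tends to zero at infinity. So the limit is $G_+(x,\cdot)$. Together with $(b)$, this gives the stated convergences.

Finally, let $|y|=4\rho$ be large. By $(a)$ and \eqref{Gi}, $|\Delta_x^iG_k(x,y)|\leq C\rho^{1-2i}G_k(e_n,y)$ for $x\in B(0,2\rho)$. Since $\rho\,d(x_k)\leq{\rm diam}\,\Om$, Schauder estimates at scale $\rho$ are uniform. They give $|\nabla_x^2G_k(x,y)|\leq C\rho^{-1}G_k(e_n,y)$ in $B(0,\rho)$. As $G_k(0,y)=0$, Taylor's formula yields $\partial_{x_n}G_k(e_n,y)=(1+O(1/\rho))G_k(e_n,y)$.
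\end{pf}

To a solution $u$ we attach the function $w=u/d$, which is continuous up to the boundary, and the measure $d\nu=d(y)u^q(y)\,dy$. Since $u=\int G(\cdot,y)u^q(y)\,dy$, we have
\begin{equation}\label{rep}
w(x)\asymp\int\cG(x,y)\,d\nu(y).
\end{equation}
The next lemma is a Harnack inequality, valid up to the boundary, in regions of small mass.

\begin{lem}\label{l:H}
There are $\eta,C>0$, depending only on $\Om$ and $m$, with the following property. Let $u$ solve $(P_\e)$ in a dilate of $\Om$, and let $z$ lie in its closure. If
$$
r^{2\alpha-\ka}\,\nu(B(z,4r))\sup_{B(z,4r)}w\leq\eta,
$$
then $\sup_{B(z,r)}w\leq C\inf_{B(z,r)}w$.
\end{lem}

\begin{pf}
The statement is scale invariant, so let $r=1$. Write $B_s=B(z,s)$ and $I=\inf_{B_1}w$. By \eqref{rep}, $\nu(B_4)\leq C(1+d(z))^2I$. Let $x$ maximize $(3-|x-z|)^{\ka+2}w(x)$ in $\ov B_3$. Put $s=(3-|x-z|)/2$ and $W=w(x)$. Then $w\leq2^{\ka+2}W$ in $B(x,s)$. We split the integral in \eqref{rep} into four parts.

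For $y\notin B_4$ and $x'\in B_1$ we have $\cG(x,y)\leq C\cG(x',y)$. So the complement of $B_4$ contributes at most $CI$.

On $B_4\setminus B(x,s)$ we have $\cG(x,y)\leq Cs^{-\ka-2}(1+d(z))^{-2}$. This set contributes at most $Cs^{-\ka-2}I$.

Let $0<t\leq s$. Since $d\nu=d^2u^{q-1}w\,dy$ and $\cG(x,y)d(y)^2\leq|x-y|^{-\ka}$, the ball $B(x,t)$ contributes at most
$$
C\big(t^\alpha W(d(x)+t)\big)^{q-1}W .
$$
Choose the largest $t\leq s$ with $t^\alpha W(d(x)+t)\leq\eta_1$, where the constant $\eta_1$ is so small that this contribution is at most $W/4$.

If $t<s$, then $t^\alpha W(d(x)+t)=\eta_1$, and $B(x,s)\setminus B(x,t)$ contributes at most
$$
Ct^{-\ka}(d(x)+t)^{-2}\nu(B_4)=C\eta_1^{-2}t^{2\alpha-\ka}W^2\nu(B_4)\leq C\eta_1^{-2}\eta W .
$$
This is at most $W/4$ if $\eta$ is small. Altogether $s^{\ka+2}W\leq CI$, which proves the lemma.
\end{pf}

In the next three statements, $u_k$ solves $(P_{\e_k})$ in a dilate $\Om_k$ of $\Om$ with ratio $\sigma_k\leq1$, and $\e_k\to0$. From now on constants may depend on the sequence, but not on $k$.

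\begin{lem}\label{l:B}
Let $y_k\in\ov\Om_k$ and $r>0$. Suppose that $w_k\leq K_k$ in $B(y_k,r)$, where $K_k\to\infty$ and $K_k/w_k(y_k)\to\theta<\infty$. Put $\mu_k=u_k(y_k)^{-1/\alpha}$. Then $\mu_k\to0$ and $d(y_k)/\mu_k\to\infty$. Along a subsequence, $V_k=\mu_k^\alpha u_k(y_k+\mu_k\,\cdot)$ converges in $C^{2m}_{loc}(\R^n)$ to some $\delta_{a,s}\leq\theta$, which equals $U$ if $\theta=1$. Moreover,
$$
\liminf K_k\,\nu_k(B(y_k,r))\geq A .
$$
\end{lem}

\begin{pf}
Define $\ell_k$ by $\ell_k^\alpha w_k(y_k)(d(y_k)+\ell_k)=1$. Then $\ell_k\to0$, and $\tilde u_k=\ell_k^\alpha u_k(y_k+\ell_k\,\cdot)$ satisfies $\tilde u_k(y)\leq C(1+|y|)$ for $|y|\leq r/\ell_k$. By \eqref{Gi}, for $1\leq i<m$,
$$
0\leq(-\Delta)^i\tilde u_k(x)\leq C\int_{B(x,1)}|x-y|^{-\ka-2i}\tilde u_k^q\,dy+C\tilde u_k(x).
$$
So these functions are locally bounded. By elliptic estimates, a subsequence of $\tilde u_k$ converges in $C^{2m}_{loc}$, up to the boundary, to a nonnegative superharmonic solution $V$ of the critical equation.

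Suppose that $d(y_k)/\ell_k$ is bounded along a subsequence. Then $V$ solves the Navier problem in a half-space. It is nontrivial, because $\tilde w_k(0)=\ell_k/(d(y_k)+\ell_k)\geq c$. This contradicts (L2).

Hence $d(y_k)/\ell_k\to\infty$, $\mu_k/\ell_k\to1$, $V(0)=1$ and $V\leq\theta$. By (L1), $V=\delta_{a,s}$ with $s^{-\ka/2}\leq\theta$, and $V=U$ if $\theta=1$. In particular $\int V^p=As^{\ka/2}\geq A/\theta$. For fixed $R$,
$$
w_k(y_k)\,\nu_k(B(y_k,R\mu_k))=(1+o(1))\,\mu_k^{\ka-2\alpha}\int_{B(0,R)}V^p .
$$
Since $\mu_k^{\ka-2\alpha}\geq1$, the last assertion follows on letting $R\to\infty$.
\end{pf}

\begin{lem}\label{l:Q}
Let $z_k\in\ov\Om_k$ with $d(z_k)\leq C$, let $r>0$ and $K_k\to\infty$. Suppose that $w_k\leq K_k$ in $B(z_k,8r)$ and
\begin{equation}\label{tail}
K_k\int(1+|y-z_k|)^{-\ka-2}\,d\nu_k(y)\leq C .
\end{equation}
If $\sup_{B(z_k,4r)}w_k=o(K_k)$, then
$$
w_k\leq C/K_k\ \mbox{ in }B(z_k,r),\qquad K_k\,\nu_k(B(z_k,r))\to0 .
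$$
This is the case whenever $\limsup K_k\,\nu_k(B(z_k,8r))<A$.
\end{lem}

\begin{pf}
By \eqref{tail}, Lemma \ref{l:H} applies for large $k$. The set $B(z_k,r)$ contains a ball of fixed radius at a fixed distance from the boundary. Integrating \eqref{rep} over that ball and using \eqref{tail}, we get $\inf_{B(z_k,r)}w_k\leq C/K_k$. This gives the first estimate, and then $K_k\nu_k(B(z_k,r))\leq CK_k^{1-q}\to0$. For the last assertion, if $w_k(y_k)\geq cK_k$ along a subsequence with $y_k\in B(z_k,4r)$, then Lemma \ref{l:B} gives mass at least $A$.
\end{pf}

We now study a peak that is not much lower than anything near it. The number of neighbouring peaks is not assumed to be bounded. We shall use the identity
\begin{equation}\label{anti}
\Big(x\cdot\nabla_x+\frac\ka2\Big)\Gamma(x-y)=\frac{\ka\gamma}2\,\frac{|y|^2-|x|^2}{|x-y|^{\ka+2}} .
\end{equation}

\begin{pro}\label{p:P}
Let $d(x_k)\asymp1$, $M_k=u_k(x_k)\to\infty$ and $\mu_k=M_k^{-1/\alpha}$. Suppose that $u_k\leq CM_k$ in a ball of fixed radius about $x_k$, and that $V_k=M_k^{-1}u_k(x_k+\mu_k\,\cdot)\to U$ locally uniformly. Then $M_k^{\e_k}\to1$, and there is $r_1>0$ such that
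\begin{equation}\label{up}
u_k(x)\leq CM_k\,U\big((x-x_k)/\mu_k\big)\quad\mbox{in }B(x_k,2r_1).
\end{equation}
Moreover, $E_k(x)=\int_{\Om_k\setminus B(x_k,r_1)}G_k(x,y)u_k^q(y)\,dy$ satisfies
\begin{align}
Ac_*\e_kM_k^2+M_kE_k(x_k)&=A\varphi_k(x_k)+o(1),\label{P1}\\
M_k\nabla E_k(x_k)&=A\nabla_xH_k(x_k,x_k)+o(1).\label{P2}
\end{align}
The same holds for every smaller $r_1$.
\end{pro}

\begin{pf}
We work in the dilate on which $V_k$ is defined and omit the index $k$. Put $R=1/\mu$, $f=V^q$ and $B_\rho=B(0,\rho)$. Fix $r_0$ such that $8r_0R\leq d(0)$ and $V\leq C$ in $B_{2r_0R}$.

\smallskip\noindent{\bf Step 1.} Let $\rho\to\infty$ with $\rho\leq r_0R$, and suppose that $V\leq LU$ in $B_\rho$ for some fixed $L$. Let $E(x)=\int_{|y|>\rho}G(x,y)f(y)\,dy$. We claim that
\begin{equation}\label{P0}
Ac_*\e+E(0)=AH(0,0)+o(\rho^{-\ka}),\qquad\nabla E(0)=A\nabla_xH(0,0)+o(\rho^{-\ka-1}).
\end{equation}
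In $B=B_{\rho/2}$ write $V=\Gamma*(f\one_B)+h$, where
$$
h=E+h_0-\int_BH(\cdot,y)f(y)\,dy,\qquad h_0=\int_{B_\rho\setminus B}G(\cdot,y)f(y)\,dy .
$$
The kernels in \eqref{anti} and $\nabla_x\Gamma(x-y)$ are antisymmetric and locally integrable. Hence
\begin{equation}\label{poh}
\int_Bf\Big(x\cdot\nabla V+\frac\ka2V\Big)=\int_Bf\Big(x\cdot\nabla h+\frac\ka2h\Big),\qquad\int_Bf\,\nabla V=\int_Bf\,\nabla h .
\end{equation}
We have $f\leq C(1+|y|)^{-n-2m+\ka\e}$ in $B_\rho$. Therefore $\int_Bf\to A$, $\int_BV^{q+1}\to\cS$ and $\int_B|y|f\leq C$. By Proposition \ref{p:G}, in $B$ and for $j\leq2$,
$$
|h_0|+\rho|\nabla h_0|\leq C\rho^{-n+\ka\e}=o(\rho^{-\ka}),\qquad|\nabla^jE|\leq C\rho^{-j}E(0),
$$
and $|\nabla^jH|\leq CR^{-\ka-j}$ in $B\times B$. We integrate the left sides of \eqref{poh} by parts. The boundary terms are $O(\rho^{-n+\ka\e})$ and $O(\rho^{-n-1+\ka\e})$ respectively, and
$$
\frac\ka2-\frac n{q+1}=-\frac{\ka^2\e}{4n}(1+o(1)).
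$$
So the first identity becomes
$$
(1+o(1))Ac_*\e+(1+o(1))E(0)=AH(0,0)+o(\rho^{-\ka}).
$$
Both terms on the left are nonnegative, so both are $O(\rho^{-\ka})$. This gives the first formula in \eqref{P0}. The second identity in \eqref{poh} then gives the second formula.

\smallskip\noindent{\bf Step 2.} Let $L>1$, and let $\rho\leq r_0R$ be the largest radius such that $V\leq LU$ in $B_\rho$. Then $\rho\to\infty$. We show that $\liminf\rho/R>0$ if $L$ is large enough.

Suppose that $\rho/R\to0$ along a subsequence. Then $V(z)=LU(z)$ for some $z\in\partial B_\rho$. Since $H(0,0)\leq CR^{-\ka}$, \eqref{P0} gives $\e+E(0)=o(\rho^{-\ka})$. Hence $\rho^{2\alpha-\ka}\to1$. Since $G(0,y)\geq c\rho^{-\ka}$ in $B_{2\rho}$, we also get $\int_{B_{2\rho}\setminus B_\rho}f\to0$, and so $\int_{B_{2\rho}\setminus B_{\rho/2}}f\to0$.

In $B_{2\rho}$ we have $V\leq C$ and $d\asymp R$. Thus Lemma \ref{l:H} applies at $z$ with $r=\rho/8$. With $z'=\frac9{10}z$ it gives
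$$
V(z)\leq CV(z')\leq C\int_{B_{\rho/2}}\Gamma(z'-y)f(y)\,dy+o(\rho^{-\ka})+CE(0)\leq C'\rho^{-\ka}
$$
for large $k$. Here $C'$ does not depend on $L$, because $\int_{B_{\rho/2}}f\to A$. Since $V(z)\geq cL\rho^{-\ka}$, this is impossible for large $L$.

\smallskip
This proves \eqref{up}. Now apply \eqref{P0} with $\rho=r_1R$. It gives $\e\leq CR^{-\ka}$, hence $M^\e\to1$ and $M^2\mu^\ka\to1$. In the original variables, \eqref{P0} is then \eqref{P1}--\eqref{P2}.
\end{pf}

The following proposition replaces the method of moving planes.

\begin{pro}\label{p:D}
Let $u_k$ solve $(P_{\e_k})$ in $\Om$, with $\e_k\to0$. Let $x_k\in\ov\Om$ satisfy $w_k(x_k)\to\infty$ and $w_k\leq w_k(x_k)$ in a ball of fixed radius about $x_k$. Then $\liminf d(x_k)>0$.
\end{pro}

\begin{pf}
By Lemma \ref{l:B} with $\theta=1$, $x_k\in\Om$ and $d(x_k)^\alpha u_k(x_k)\to\infty$. Suppose that $d(x_k)\to0$, and pass to the dilates $\Om_k$ of Proposition \ref{p:G}$(c)$. There $M_k=u_k(e_n)=w_k(e_n)\to\infty$, and $w_k\leq M_k$ on each bounded set for large $k$. Proposition \ref{p:P} applies at $e_n$. Let $\omega_k$ be the restriction of $M_k\nu_k$ to $\Om_k\setminus B(e_n,r_1)$, and put
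$$
g_k(y)=\frac{G_k(e_n,y)}{d(y)},\qquad h_k(y)=\frac{(\frac\ka2+\partial_{x_n})G_k(e_n,y)}{d(y)} .
$$
By \eqref{anti}, $(\frac\ka2+\partial_{x_n})H_k(e_n,e_n)\to0$. So \eqref{P1} and \eqref{P2} give
\begin{align}
Ac_*\e_kM_k^2+\int g_k\,d\omega_k&=A\gamma2^{-\ka}+o(1),\label{b1}\\
\frac\ka2Ac_*\e_kM_k^2+\int h_k\,d\omega_k&=o(1).\label{b2}
\end{align}
By \eqref{b1}, \eqref{up} and Proposition \ref{p:G}$(a)$, condition \eqref{tail} holds with $K_k=M_k$ for any bounded sequence $z_k$. Along a subsequence, $\omega_k$ converges vaguely to a Radon measure $\omega$ on $\ov{\R^n_+}$. It vanishes in $B(e_n,2r_1)$ by \eqref{up}, and
\begin{equation}\label{b3}
\int g\,d\omega\leq A\gamma2^{-\ka},\qquad\mbox{where }g(y)=G_+(e_n,y)/y_n .
\end{equation}

We claim that $\omega$ vanishes near the closed half-ball $D=\{|y|\leq1,\ y_n\geq0\}$. Let $y\in D\setminus\{e_n\}$ and $s=1+|y|^2\leq2$. By Jensen's inequality,
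$$
G_+(e_n,y)=\frac{\ka\gamma}2\int_{-2y_n}^{2y_n}(s+t)^{-\frac\ka2-1}\,dt\geq2\ka\gamma\,y_n\,s^{-\frac\ka2-1}\geq\ka\gamma\,2^{-\ka/2}y_n .
$$
Since $\ka\geq1$, we get $g>\gamma2^{-\ka}$ on $D\setminus\{e_n\}$. By \eqref{b3}, $\omega(\{z\})<A$ for each $z\in D$. If $|z-e_n|\geq2r_1$, apply Lemma \ref{l:Q} with $z_k\to z$ and $r$ small. It shows that $\omega$ vanishes near $z$, which proves the claim.

Hence, for some $\eta'>0$, the set $\{|y|\leq1+\eta'\}$ contributes $o(1)$ to the integrals in \eqref{b1} and \eqref{b2}. By \eqref{anti} and Proposition \ref{p:G}$(c)$,
$$
h_k(y)\to\frac{\ka\gamma}2\,(|y|^2-1)\,\frac{|e_n-y|^{-\ka-2}-|e_n-\bar y|^{-\ka-2}}{y_n} .
$$
This limit is continuous and positive for $|y|>1$, up to $y_n=0$. So $h_k\geq cg_k$ for $1+\eta'\leq|y|\leq R_1$. For $|y|\geq R_1$ we have $h_k\geq\frac\ka2g_k$. Now \eqref{b2} forces $\e_kM_k^2\to0$ and $\int g_k\,d\omega_k\to0$. This contradicts \eqref{b1}.
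\end{pf}

\begin{pfn}{Theorem \ref{t:1}}
Let $K_k=\max_{\ov\Om}w_k$. If $K_k$ is bounded along a subsequence, elliptic estimates give the first alternative. The limit is nonzero because $|u_k|_\infty\leq C|u_k|_\infty^q$.

Suppose that $K_k\to\infty$, and let $w_k(y_k)=K_k$. By Proposition \ref{p:D}, $d(y_k)\geq c$. By Lemma \ref{l:B}, Proposition \ref{p:P} applies at $y_k$, with $u_k(y_k)\asymp K_k$. Since $G(y_k,y)\geq c\,d(y)$, \eqref{up} and \eqref{P1} give
$$
K_k\,\nu_k(\Om)\leq C .
$$
Along a subsequence, $K_k\nu_k$ converges weakly to a finite measure $\omega$ on $\ov\Om$. The set $Z=\{z:\omega(\{z\})\geq A\}$ is finite. By Lemma \ref{l:Q},
\begin{equation}\label{off}
w_k\leq C/K_k\quad\mbox{on each compact subset of }\ov\Om\setminus Z .
\end{equation}
In particular, $Z$ is not empty. Write $Z=\{\xi_1,\dots,\xi_N\}$, and let $r$ be small.

Since $\omega(\{\xi_i\})>0$, Lemma \ref{l:Q} shows that the maximum of $w_k$ over $\ov B(\xi_i,4r)$ is at least $cK_k$. By \eqref{off}, it is attained at points that tend to $\xi_i$. Proposition \ref{p:D} applies to these points, so $\xi_i\in\Om$.

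Let $x_{i,k}$ maximize $u_k$ over $\ov B(\xi_i,4r)$. Then $x_{i,k}\to\xi_i$ and $M_{i,k}\asymp K_k$. Lemma \ref{l:B} applies at $x_{i,k}$, and the limit is $U$ because it has its maximum $1$ at the origin. So Proposition \ref{p:P} applies at each $x_{i,k}$. Part $(a)$ follows from \eqref{up}, \eqref{off} and dominated convergence.

For the same reason, $M_{1,k}u_k^q$ tends to zero locally uniformly off $Z$, and it converges weakly to the sum of the point masses $A\La_i$ at $\xi_i$. This gives $(b)$. By \eqref{P1}, $c_*\e_kM_{1,k}^2$ is bounded, so it tends to some $\tau\geq0$ along a subsequence. Since $\nabla_xH(x,x)=\frac12\nabla\varphi(x)$, the limits of \eqref{P1} and \eqref{P2} at $x_{i,k}$ are
$$
\La_i\varphi(\xi_i)-\sum_{j\neq i}\La_jG(\xi_i,\xi_j)=\frac\tau{\La_i},\qquad
\frac12\La_i\nabla\varphi(\xi_i)=\sum_{j\neq i}\La_j\nabla_xG(\xi_i,\xi_j).
$$
This is $(c)$.
\end{pfn}

\begin{pfn}{Corollary \ref{c:1}}
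Otherwise there are solutions $u_k$ with $\e_k\leq1/k$ that violate one of the bounds with $C=k$ and $d_0=1/k$. Both alternatives of Theorem \ref{t:1} exclude this.
\end{pfn}

\section{Proof of Theorem \ref{t:2}}

We keep the bubbles fixed and move the parameters into the kernel, by a change of variables in $\Om$. The parameter $t=(\La,\xi)$ ranges over a small closed ball about $t^0$. All estimates hold as $\e\to0^+$, uniformly in $t$.

Choose $r>0$ so that the balls $\ov B(\xi_i^0,3r)$ are disjoint and lie in $\Om$. Let $B_i=B(\xi_i^0,r)$, and let $\chi_i\in C_c^\infty(B(\xi_i^0,3r))$ equal $1$ on $B(\xi_i^0,2r)$. Put $s_i=(\La_i/\La_i^0)^{2/\ka}$ and
$$
\Phi_t(z)=z+\sum_i\chi_i(z)\big[\xi_i-\xi_i^0+(s_i-1)(z-\xi_i^0)\big],\qquad J_t=\det D\Phi_t .
$$
Then $\Phi_t$ is a diffeomorphism of $\ov\Om$. Under the substitution
\begin{equation}\label{sub}
v=J_t^{1/(q+1)}\,u\circ\Phi_t,
\end{equation}
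the equation $u=\int G(\cdot,y)u_+^q\,dy$ becomes $v=\cK_t[v_+^q]$, where $\cK_t$ is the integral operator with kernel
$$
\cK_t(z,z')=\big(J_t(z)J_t(z')\big)^{1/(q+1)}G(\Phi_tz,\Phi_tz').
$$
Let $\vartheta=\frac{2n}{q+1}-\ka=\frac{\ka\e}{q+1}$. For $z,z'\in B(\xi_i^0,2r)$ we have
\begin{equation}\label{K0}
\cK_t(z,z')=s_i^\vartheta\,\Gamma(z-z')-s_i^{\ka+\vartheta}H(\Phi_tz,\Phi_tz').
\end{equation}
The maps $\Phi_t$ are the identity near $\partial\Om$, and $|\partial_t^j(\Phi_tz-\Phi_tz')|\leq C|z-z'|$. So for $0\leq j\leq3$,
\begin{align}
|\partial_t^j\cK_t(z,z')|&\leq C|z-z'|^{-\ka}&&(z,z'\in\Om),\label{K1}\\
\partial_t^j\cK_t(z,z')&=\partial_t^j(s_i^\vartheta)\,\Gamma(z-z')+O(1)&&(z\in\Om,\ z'\in B_i).\label{K2}
\end{align}
Let $p'=(p+1)/p$. By the Hardy--Littlewood--Sobolev inequality, the operators $\partial_t^j\cK_t:L^{p'}\to L^{p+1}$ are uniformly bounded. Define
$$
\mu^\ka=c_*\e,\qquad\mu_i=\mu\,(\La_i^0)^{2/\ka},\qquad W_i=\delta_{\xi_i^0,\mu_i},\qquad W=\sum_iW_i .
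$$
None of these depends on $t$. We have $c\mu^{\ka/2}\leq W\leq C\mu^{-\ka/2}$, so $W^{-\e}=1+O(\e|\log\e|)$. Also $W=\sum_iW_i\one_{B_i}+O(\mu^{\ka/2})$ and $|W^{q-1}|_{p'}\to0$. It follows that
\begin{equation}\label{Wq}
\Big|W^q-\sum_iW_i^p\one_{B_i}\Big|_{p'}=o(\mu^{\ka/2}),\qquad\Big|qW^{q-1}-p\sum_iW_i^{p-1}\one_{B_i}\Big|_{\frac n{2m}}\to0 .
\end{equation}

Let $Y_0=y\cdot\nabla U+\frac\ka2U$ and $Y_a=\partial_aU$ for $1\leq a\leq n$. By \cite{BWW}, these functions span the solutions of $\Psi=\Gamma*(pU^{p-1}\Psi)$ in $L^{p+1}(\R^n)$. Choose $Z_0,\dots,Z_n\in C_c^\infty(\R^n)$ such that the matrix $\big(p\int U^{p-1}Y_aZ_b\big)$ is the identity. Set
$$
Z_{ia}(z)=\mu_i^{-\ka/2}Z_a\Big(\frac{z-\xi_i^0}{\mu_i}\Big),\qquad
\mathcal X=\Big\{\psi\in L^{p+1}(\Om):\int W_i^{p-1}Z_{ia}\psi=0\ \mbox{ for all }i,a\Big\}.
$$

\begin{pro}\label{p:A}
There is $\eta_0>0$ such that, for small $\e$, the problem
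\begin{equation}\label{aux}
v=W+\psi,\qquad\psi\in\mathcal X,\qquad v-\cK_t[v_+^q]=\sum_{i,a}c_{ia}Z_{ia}
\end{equation}
has exactly one solution $(\psi,c)$ with $|\psi|_{p+1}\leq\eta_0$. It is $C^1$ in $t$, and
$$
|\psi|_{p+1}\leq C\mu^{\ka/2},\qquad|\partial_t\psi|_{p+1}\leq C\big|(\partial_t\cK_t)[v_+^q]\big|_{p+1}.
$$
\end{pro}

\begin{pf}
The operator $\mathcal L(\psi,c)=\psi-\cK_t[qW^{q-1}\psi]-\sum c_{ia}Z_{ia}$, from $\mathcal X\times\R^{N(n+1)}$ to $L^{p+1}$, is Fredholm of index zero. We claim that it has a uniformly bounded inverse.

Otherwise $\mathcal L(\psi,c)\to0$ along a sequence with $\e\to0$ and $|\psi|_{p+1}+|c|=1$. By \eqref{K2} and \eqref{Wq}, and since $|W_i^{p-1}\psi|_1\to0$,
\begin{equation}\label{lin}
\psi-\sum_i\Gamma*(pW_i^{p-1}\one_{B_i}\psi)-\sum c_{ia}Z_{ia}\to0\quad\mbox{in }L^{p+1}(\Om).
\end{equation}
Let $\Psi_i$ be a weak limit of $\mu_i^{\ka/2}\psi(\xi_i^0+\mu_i\,\cdot)$. Then
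$$
\Psi_i-\Gamma*(pU^{p-1}\Psi_i)=\sum_a(\lim c_{ia})Z_a .
$$
Testing with $U^{p-1}Y_b$ gives $c\to0$. So $\Psi_i$ is a combination of the $Y_a$, and the constraints defining $\mathcal X$ give $\Psi_i=0$. The map $\Psi\mapsto\Gamma*(U^{p-1}\Psi)$ is compact on $L^{p+1}(\R^n)$. Hence \eqref{lin} gives $\psi\to0$, a contradiction.

By \eqref{K2} and \eqref{Wq}, and since $|W_i^p|_1\leq C\mu^{\ka/2}$ and $s_i^\vartheta=1+O(\e)$, we have $|W-\cK_t[W^q]|_{p+1}\leq C\mu^{\ka/2}$. The map $v\mapsto v_+^q$ is $C^1$ from $L^{p+1}$ to $L^{p'}$. Its derivative is uniformly continuous on bounded sets, uniformly in $\e$. The contraction principle and the implicit function theorem now give the result.
\end{pf}

With $v=v_t$ given by Proposition \ref{p:A} and $g=v_+^q$, we define the reduced map
$$
\mathcal P_\e(t)=\iint\partial_t\cK_t(z,z')\,g(z)g(z')\,dz\,dz'\in\R^{N(n+1)} .
$$

\begin{lem}\label{l:c}
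For small $\e$, $\mathcal P_\e(t)=0$ if and only if $c=0$ in \eqref{aux}.
\end{lem}

\begin{pf}
Let $u$ and $\zeta$ correspond to $v$ and $\sum c_{ia}Z_{ia}$ under \eqref{sub}, and let $f=u_+^q$. Then $u=\int G(\cdot,y)f\,dy+\zeta$ with $\zeta\in C_c^\infty(\Om)$. Since $q<p$, the usual bootstrap gives $u\in C^1(\ov\Om)$.

Fix one component of $t$. Let $X=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ and $\mathcal D=X\cdot\nabla+\frac{{\rm div}X}{q+1}$. Since $X$ has compact support, $\int f\,\mathcal Du=0$. So the corresponding component of $\mathcal P_\e$ equals
$$
\iint f(x)f(y)\,(\mathcal D_x+\mathcal D_y)G(x,y)\,dx\,dy=2\int f\,\mathcal D(u-\zeta)=-2\int f\,\mathcal D\zeta .
$$
Near $\xi_i$ we have $X=e_a$ for the component $\xi_{i,a}$, and $X=\frac2{\ka\La_i}(x-\xi_i)$ for the component $\La_i$. In both cases $X=0$ near $\xi_j$ for $j\neq i$. In the variable $y=(x-\xi_i)/(s_i\mu_i)$, the rescaled $f$ tends to $U^p$ in $L^{p'}_{loc}$. Moreover,
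$$
-\int U^p\partial_aZ_b=p\int U^{p-1}Y_aZ_b,\qquad-\int U^p\Big(y\cdot\nabla Z_b+\frac\ka2Z_b\Big)=p\int U^{p-1}Y_0Z_b .
$$
So these components of $\mathcal P_\e$ are $\frac2{s_i\mu_i}(c_{ia}+o(|c|))$ and $\frac4{\ka\La_i}(c_{i0}+o(|c|))$. The lemma follows.
\end{pf}

\begin{pro}\label{p:C}
As $\e\to0$, $-\mathcal P_\e/(2A^2\mu^\ka)\to\nabla F_N$ in $C^1$.
\end{pro}

\begin{pf}
Write $g=g_0+\sum_{i\geq1}g_i$ with $g_i=g\one_{B_i}$. We have $|g-W^q|\leq C(W^{q-1}|\psi|+|\psi|^q)$. Using \eqref{Wq}, Proposition \ref{p:A} and $|W^{q-1}|_{p'}\to0$, we obtain
\begin{equation}\label{gi}
|g_0|_{p'}=o(\mu^{\ka/2}),\qquad|g_i-W_i^p\one_{B_i}|_1=o(\mu^{\ka/2}),\qquad|g_i-W_i^p|_{p'}\to0 .
\end{equation}
Thus $\mu^{-\ka/2}g_i$ converges weakly to the point mass $A\La_i^0$ at $\xi_i^0$, and $\int g_i\,\Gamma*g_i\to\cS$.

We compute $\iint\partial_t^j\cK_t\,gg$ for $j=1,2$. By \eqref{K1}, \eqref{K2} and \eqref{gi}, the terms containing $g_0$ are $o(\mu^\ka)$. Next,
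$$
\cS\,\partial_t^j(s_i^\vartheta)=\frac{\ka\cS\e}n\,\partial_t^j\log\La_i+O(\e^2)=2A^2\mu^\ka\,\partial_t^j\log\La_i+O(\e^2).
$$
Since $s_i^{\ka/2}\La_i^0=\La_i$, formula \eqref{K0} and the definition of $\cK_t$ give
\begin{align*}
\iint\partial_t^j\cK_t\,g_ig_i&=A^2\mu^\ka\,\partial_t^j\big[2\log\La_i-\La_i^2\varphi(\xi_i)\big]+o(\mu^\ka),\\
\iint\partial_t^j\cK_t\,g_ig_l&=A^2\mu^\ka\,\partial_t^j\big[\La_i\La_lG(\xi_i,\xi_l)\big]+o(\mu^\ka)\qquad(i\neq l).
\end{align*}
Summing, $\iint\partial_t^j\cK_t\,gg=-2A^2\mu^\ka\,\partial_t^jF_N+o(\mu^\ka)$.

The derivative of $\mathcal P_\e$ contains one more term, namely $2q\int h\,v_+^{q-1}\partial_t\psi$, where $h=(\partial_t\cK_t)[g]$. By \eqref{K2} and \eqref{gi}, $h=h_1+h_2$ with $|h_1|_{p+1}=o(\mu^{\ka/2})$ and $|h_2|_\infty\leq C\mu^{\ka/2}$. So $|\partial_t\psi|_{p+1}\leq C\mu^{\ka/2}$, and this term is bounded by
$$
C\mu^{\ka/2}\big(|h_1|_{p+1}+\mu^{\ka/2}|v_+^{q-1}|_{p'}\big)=o(\mu^\ka).
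$$
This proves the proposition.
\end{pf}

\begin{pfn}{Theorem \ref{t:2}}
By Proposition \ref{p:C} and nondegeneracy, $\mathcal P_\e$ has exactly one zero $t_\e$ in a small fixed ball about $t^0$, and $t_\e\to t^0$. By Lemma \ref{l:c}, the corresponding function $u_\e$ satisfies $u_\e=\int G(\cdot,y)(u_\e)_+^q\,dy$. It is nonzero, so it is a positive classical solution of $(P_\e)$. It satisfies \eqref{conc} with the centres $\xi_i$ and the scales $s_i\mu_i$ given by $t_\e$.

Now let $\tilde u_k$ satisfy \eqref{conc} at $t^0$. We look for $t_k$ such that the transform $v_k$ of $\tilde u_k$ under \eqref{sub} satisfies $v_k-W\in\mathcal X$. The constraints with index $i$ involve only $(\La_i,\xi_i)$. Write $\xi_i=a_{i,k}+\mu_{i,k}a$ and $s_i\mu_i=b\mu_{i,k}$, with $(a,b)$ near $(0,1)$. By \eqref{conc}, these constraints converge, uniformly in $(a,b)$, to
$$
\int U^{p-1}(y)Z_l(y)\big(b^{\ka/2}U(a+by)-U(y)\big)\,dy=0,\qquad0\leq l\leq n .
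$$
The left side vanishes at $(0,1)$ and has an invertible differential there. By Brouwer degree, the constraints are solved by some $(a,b)$ tending to $(0,1)$. Then $t_k\to t^0$, and $|v_k-W|_{p+1}\to0$ by \eqref{conc}.

So, for large $k$, $v_k$ is the solution of \eqref{aux} for $t=t_k$, and it has $c=0$. Lemma \ref{l:c} gives $\mathcal P_{\e_k}(t_k)=0$. Hence $t_k=t_{\e_k}$ and $\tilde u_k=u_{\e_k}$.
\end{pfn}

\begin{pfn}{Corollary \ref{c:2}}
The critical points are isolated, so they can be listed, up to relabelling, as $t^1,t^2,\dots$. Let $u^l_\e$ be the family attached to $t^l$. Any two of these families differ for small $\e$. By hypothesis, the case $\tau=0$ cannot occur in Theorem \ref{t:1}. So Theorems \ref{t:1} and \ref{t:2} give the following: if $u_j$ solves $(P_{\e_j})$, $0<\e_j\to0$ and $|u_j|_\infty\to\infty$, then $u_j=u^l_{\e_j}$ for some fixed $l$ and infinitely many $j$.

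If the list were infinite, we could choose $\e_j\to0$ so that $u_j=u^j_{\e_j}$ has maximum greater than $j$ and differs from $u^l_{\e_j}$ for all $l<j$. This is impossible, so $\mathcal N<\infty$. The same statement shows that there is $R_0$ such that, for small $\e$, every solution with $|u|_\infty>R_0$ is one of $u^1_\e,\dots,u^{\mathcal N}_\e$. For small $\e$ these are distinct and have maximum greater than $R_0$.
\end{pfn}

\section{Proof of Theorem \ref{t:3}}

In this section $\Om$ is convex. Liang and Wang \cite{LW} recently proved that $\varphi$ is then strictly convex and has a unique critical point, which is nondegenerate. That is all we need about $\varphi$. For completeness we give a short proof of a slightly stronger statement, which \cite{LW} contains for $n>3m$. Like theirs, it starts from the heat kernel.

\begin{lem}\label{l:R}
The Hessian of $\varphi$ is positive definite at every point of $\Om$.
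\end{lem}

\begin{pf}
Let $\beta$ be a standard Brownian bridge in $\R^n$ from $0$ to $0$ on $[0,1]$. Put
$$
T(x,\beta)=\sup\{s>0:\ x+s\beta([0,1])\subset\Om\}.
$$
Since $\Om$ is convex, $T$ is concave in $x$. It is continuous in $\beta\neq0$, because $1/T$ is the maximum along $\beta$ of the Minkowski gauge of $\Om-x$. The Dirichlet heat kernel $p_\Om$ satisfies
$$
G(x,y)=\frac1{(m-1)!}\int_0^\infty t^{m-1}p_\Om(t,x,y)\,dt,\qquad p_\Om(t,x,x)=(4\pi t)^{-n/2}\,\mathbb P\big(\sqrt{2t}<T(x,\beta)\big),
$$
and $\Gamma$ is given by the first formula with the free heat kernel. Subtracting and integrating in $t$, we find
$$
\varphi(x)=c\,\mathbb E\big[T(x,\beta)^{-\ka}\big],\qquad c>0 .
$$
Fix $x$ and a unit vector $e$, and write $T_h=T(x+he,\beta)$. We use the concavity of $T_h$ in $h$, and Taylor's formula for $s\mapsto s^{-\ka}$. For small $h$ they give
$$
T_h^{-\ka}+T_{-h}^{-\ka}-2T_0^{-\ka}\geq c(\beta)(T_h-T_0)^2,\qquad c(\beta)>0,
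$$
and the left side is nonnegative for all admissible $h$. So $D^2\varphi(x)[e,e]\geq0$.

If equality holds, Fatou's lemma shows that the right derivative of $T_h$ at $h=0$ vanishes almost surely. Fix a small $h>0$. By concavity, $T_h\leq T_0$ almost surely. The law of the bridge has full support, so $T_h\leq T_0$ for every continuous loop $\beta\neq0$. But $T_h=T_0+h$ for $\beta(s)=-e\sin\pi s$, a contradiction.
\end{pf}

By Proposition \ref{p:G}$(c)$, $\varphi\to\infty$ at $\partial\Om$. So $\varphi$ has exactly one critical point, its minimum, which we take as the origin. Then $x\cdot\nabla\varphi(x)\geq0$ in $\Om$.

For $\lambda\geq1$ we have $\Om\subset\lambda\Om$, and the maximum principle gives $G(x,y)\leq\lambda^{-\ka}G(x/\lambda,y/\lambda)$. Differentiating at $\lambda=1$, we obtain
\begin{equation}\label{star}
x\cdot\nabla_xG+y\cdot\nabla_yG+\ka G\leq0\qquad(x\neq y).
\end{equation}
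The next lemma follows the argument of Grossi and Takahashi \cite{GT}.

\begin{lem}\label{l:GT}
If $N\geq2$, then $\nabla_\xi Q_N$ never vanishes.
\end{lem}

\begin{pf}
By \eqref{star} and $x\cdot\nabla\varphi(x)\geq0$,
$$
\sum_i\xi_i\cdot\nabla_{\xi_i}Q_N\geq\frac12\sum_i\La_i^2\,\xi_i\cdot\nabla\varphi(\xi_i)+\ka\sum_{i<j}\La_i\La_jG(\xi_i,\xi_j)>0 .
$$
\end{pf}

\begin{pfn}{Theorem \ref{t:3}}
By Lemma \ref{l:GT}, neither $Q_N$ nor $F_N$ has a critical point for $N\geq2$. The function $Q_1=\frac12\La^2\varphi(\xi)$ has none, since $\varphi>0$. The only critical point of $F_1=\frac12\La^2\varphi(\xi)-\log\La$ is $(\varphi(0)^{-1/2},0)$. The Hessian there is block diagonal, with blocks $2\varphi(0)$ and $D^2\varphi(0)/(2\varphi(0))$, so it is invertible by Lemma \ref{l:R}. By Corollary \ref{c:2}, for small $\e>0$ there is exactly one solution with $|u|_\infty>R_0$.

If there were solutions with $|u|_\infty\leq R_0$ for a sequence $\e\to0$, Theorem \ref{t:1} would give a solution $u$ of $(P_0)$. This is excluded by the classical Pohozaev obstruction, which here reads
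$$
0=2\int_\Om u^p\Big(x\cdot\nabla u+\frac\ka2u\Big)=\iint\big(x\cdot\nabla_xG+y\cdot\nabla_yG+\ka G\big)u^p(x)u^p(y)\,dx\,dy .
$$
Indeed, the kernel is nonpositive by \eqref{star}. By Hopf's lemma it is negative when $y$ is fixed and $x$ is close to $\partial\Om$. So the right side is negative, and the theorem is proved.
\end{pfn}

{\small
\begin{thebibliography}{99}
\bibitem{BLR} A. Bahri, Y.Y. Li and O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. PDE 3 (1995), 67--93.
\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, \emph{A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator}, Calc. Var. PDE 18 (2003), 253--268.
\bibitem{BE} M. Ben Ayed and K. El Mehdi, \emph{On a biharmonic equation involving nearly critical exponent}, NoDEA 13 (2006), 485--509; arXiv:math/0401061.
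\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{CP} L. Carletti and B. Premoselli, \emph{A priori bounds for energy-bounded solutions of critical polyharmonic equations}, arXiv:2605.29690.
\bibitem{CFL} W. Chen, Y. Fang and C. Li, \emph{Super poly-harmonic property of solutions for Navier boundary problems on a half space}, J. Funct. Anal. 265 (2013), 1522--1555.
\bibitem{CK} W. Choi and S. Kim, \emph{Asymptotic behavior of least energy solutions to the Lane--Emden system near the critical hyperbola}, J. Math. Pures Appl. 132 (2019), 398--456.
\bibitem{CG} K.-S. Chou and D. Geng, \emph{Asymptotics of positive solutions for a biharmonic equation involving critical exponent}, Differential Integral Equations 13 (2000), 921--940.
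\bibitem{E} K. El Mehdi, \emph{Single blow-up solutions for a slightly subcritical biharmonic equation}, Abstr. Appl. Anal. 2006, Article ID 18387.
\bibitem{Ge} D. Geng, \emph{On blow-up of positive solutions for a biharmonic equation involving nearly critical exponent}, Comm. PDE 24 (1999), 2333--2370.
\bibitem{Gl} L. Glangetas, \emph{Uniqueness of positive solutions of a nonlinear elliptic equation involving the critical exponent}, Nonlinear Anal. 20 (1993), 571--603.
\bibitem{GT} M. Grossi and F. Takahashi, \emph{Nonexistence of multi-bubble solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259 (2010), 904--917.
\bibitem{GS} H.-Ch. Grunau and G. Sweers, \emph{Sharp estimates for iterated Green functions}, Proc. Roy. Soc. Edinburgh A 132 (2002), 91--120.
\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.
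\bibitem{JLX} T. Jin, Y.Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.
\bibitem{KM} S. Kim and S.-H. Moon, \emph{Asymptotic analysis on positive solutions of the Lane--Emden system with nearly critical exponents}, arXiv:2202.13599.
\bibitem{Li} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.
\bibitem{LW} X. Liang and W. Wang, \emph{Convexity of Green kernels for inverse spectral powers and nondegeneracy of Robin centers in convex domains}, arXiv:2609.29288.
\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.
\bibitem{PWY} S. Peng, C. Wang and S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.
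\bibitem{R} O. Rey, \emph{Proof of two conjectures of H. Brezis and L.A. Peletier}, Manuscripta Math. 65 (1989), 19--37.
\bibitem{ST} T. Sato and F. Takahashi, \emph{Asymptotic uniqueness for a biharmonic equation with nearly critical growth on symmetric convex domains}, Funkcial. Ekvac. 52 (2009), no.~2.
\bibitem{WX} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.
\end{thebibliography}}

\end{document}
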